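\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\mby}{m_{BY}}
\newcommand{\mwy}{m_{WY}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\numberwithin{equation}{section}

\begin{document}
\title[Brown-York mass and Wang-Yau energy]{The Brown-York mass need not minimize the Wang-Yau quasi-local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

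\begin{abstract}
The Brown-York mass of a surface in a time-symmetric slice is a critical value of the Wang-Yau quasi-local energy. Miao, Tam, and Xie asked whether it is a local minimum, and Miao and Tam asked whether it equals the Wang-Yau mass. We answer both questions in the negative, even in vacuum. Every non-flat scalar-flat 3-manifold contains convex spheres whose Wang-Yau mass is an arbitrarily small fraction of their Brown-York mass. The same happens for every prescribed boundary metric of positive curvature, and for suitable large coordinate spheres in a static slice of the Schwarzschild spacetime.
\end{abstract}

\maketitle

\section{Introduction}
In the Hamiltonian approach to quasi-local mass, a closed spacelike 2-surface $\Sigma$ is compared with an isometric copy in a flat space. The Brown-York mass $\mby$ \cite{BY} uses the isometric embedding into $\R^3$, and its positivity in the time-symmetric case is a theorem of Shi and Tam \cite{ST}. Wang and Yau \cite{WY} use isometric embeddings into $\R^{3,1}$. These are parametrized by their time functions $\tau$. Each has an energy $E(\tau)$, and the Wang-Yau mass $\mwy$ is the infimum of $E(\tau)$ over admissible $\tau$.

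Suppose $\Sigma$ bounds a time-symmetric region of nonnegative scalar curvature, and has positive Gauss curvature and positive mean curvature $H$. Then $\tau=0$ is an admissible critical point of $E$ with $E(0)=\mby$. Miao, Tam, and Xie \cite{MTX} found that the second variation of $8\pi E$ at this point is
\begin{equation}\label{F}
F(\eta)=\int_\Sigma \left[\frac{(\Delta\eta)^2}{H}+(H_0-H)|\na\eta|^2-A_0(\na\eta,\na\eta)\right],
\end{equation}
where $A_0$ and $H_0$ are the second fundamental form and the mean curvature of the isometric embedding into $\R^3$. They asked whether $\mby$ is a local minimum of $E$ \cite[Question 1]{MTX}. Miao and Tam \cite[\S 1]{MT} asked whether $\mwy=\mby$, and observed that the positivity of $F$ would be a new restriction on boundaries of manifolds with nonnegative scalar curvature.

Local minimality is known in several cases. It holds if $H\le H_0$ \cite{MTX}. Chen, Wang, and Yau \cite{CWY} extended this to other critical points under a similar pointwise condition, and obtained global minimality among axially symmetric embeddings. Without a pointwise condition, Miao and Tam \cite{MT} proved that $F$ is positive on small geodesic spheres about a point of nonzero curvature, and on large nearly round surfaces exhausting an asymptotically flat manifold of positive mass. They also found functions $H$ on the round sphere with $\int(H_0-H)>0$ for which $F$ takes negative values. This left open whether $F$ can be negative on the boundary of an actual region of nonnegative scalar curvature.

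We show that both questions have a negative answer, and that no inequality $\mwy\ge c\,\mby$ with $c>0$ holds. We call $\Sigma$ \emph{unstable} if $F$ takes a negative value. Our first theorem shows that unstable surfaces occur in every non-flat time-symmetric vacuum data set:
\vskip 10pt
\noindent{\bf Theorem \ref{thm_small}.} {\it Let $p$ be a point of a scalar-flat 3-manifold with $\Ric(p)\ne0$. Take normal coordinates at $p$ in which $\Ric(p)$ is diagonal and its third entry has the largest absolute value. If $0<t\le 1/12$, then for all sufficiently small $r$ the spheroid $x_1^2+x_2^2+t^{-2}x_3^2=r^2$ is unstable and satisfies $\mwy<12\,t\,\mby$.}
\vskip 10pt

No assumption on the intrinsic geometry of $\Sigma$ restores minimality:
\vskip 10pt
\noindent{\bf Theorem \ref{thm_metric}.} {\it Let $\sigma$ be a metric of positive Gauss curvature on $S^2$ and let $\delta>0$. There is a smooth family $g_s$ of scalar-flat metrics on the 3-ball, all with boundary metric $\sigma$, such that $g_0$ is flat and, for small $s>0$, the boundary is unstable and satisfies $\mwy<\delta\,\mby$.}
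\vskip 10pt

The last theorem concerns the static slice $(1+\frac{m}{2|x|})^4g_E$ of the Schwarzschild spacetime, where $m>0$ and $g_E$ is the Euclidean metric. For $d>1$ put
\begin{equation}\label{kappa_d}
\kappa(d)=\frac{\sum_{l\ge2}\frac{2}{l+1}\,\mu_l}{\sum_{l\ge2}\mu_l},\qquad \mu_l=\frac{l(l-1)}{2l+1}\,d^{-2l}.
\end{equation}
This function increases from $0$ to $2/3$, and equals $1/2$ at a unique point $d_*>3/2$.
\vskip 10pt
\noindent{\bf Theorem \ref{thm_schw}.} {\it Fix $d>1$, and let $\Sigma_r$ be a coordinate sphere of radius $r$ in the Schwarzschild slice whose center has coordinate distance $dr$ from the origin. If $d<d_*$, then $F$ has index three on $\Sigma_r$ for large $r$, and
\[\limsup_{r\to\infty}\frac{\mwy(\Sigma_r)}{\mby(\Sigma_r)}\le 2\sqrt{\kappa(d)(1-\kappa(d))}<1.\]
If $d>d_*$, then $\mby(\Sigma_r)$ is a strict local minimum of $E$ for large $r$.}
\vskip 10pt

All three theorems come from a second order expansion. Suppose a scalar-flat metric is $\ep$-close to the Euclidean metric on a convex body $\Omega$, and $u$ is a harmonic function that is $\ep$-close to a coordinate function. For each fixed $\lambda$ we find an admissible $\tau=\lambda u|_\Sigma+O(\ep^2)$ with
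\begin{equation}\label{main}
E(\tau)=\frac{1}{\sqrt{1+\lambda^2}}\left[\mby+\frac{\lambda^2}{16\pi}\left(\int_\Omega|D^2u|^2+\int_\Sigma\frac{D^2u(\nu,\nu)^2}{H}\right)\right]+O(\ep^3).
\end{equation}
A boost thus lowers the energy whenever the Hessian terms are small compared with $\mby$. The proof of \eqref{main} combines the linearization of the connection one-form of the normal bundle \cite{CWW}, the Reilly formula with its boundary terms completed to a square \cite{MTX, CWW}, and the level set identity of Stern \cite{Stern}. The level set method was previously applied to quasi-local energy by Alaee, Khuri, and Yau \cite{AKY}. Our estimates of $\mwy$ are upper bounds, and we do not determine its exact value.

The definitions are recalled in \S 2. We prove \eqref{main} in \S 3 and expand the Brown-York mass in \S 4. Theorems \ref{thm_small}, \ref{thm_metric}, and \ref{thm_schw} are proved in \S 5, \S 6, and \S 7, respectively.

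\section{Quasi-local energy of surfaces in a time-symmetric slice}
Let $(\Omega,g)$ be a compact Riemannian 3-manifold whose boundary $\Sigma$ is a sphere. We write $D$ for the connection of $g$, $\sigma$ for the induced metric, and $\na$, $\Delta$ for the operators of $\sigma$. Let $\nu$ be the outward unit normal, $A=D\nu$ the second fundamental form, and $H=\tr A$. We assume that $H>0$ and that $\sigma$ has positive Gauss curvature.

By the solution of the Weyl problem \cite{Nirenberg}, $\sigma$ has an isometric embedding $X$ into $\R^3$, unique up to rigid motions. Near a given metric, $X$ can be chosen to depend smoothly on $\sigma$ \cite[Part III, \S 2.1]{Hamilton}, and we always make such a choice. In particular, every symmetric 2-tensor on $X(\Sigma)$ is the tangential part of $L_Zg_E$ for some vector field $Z$. Let $\nu_0$, $A_0$, $H_0$ be the outward normal, second fundamental form, and mean curvature of $X$, and put
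\[h=H-H_0,\qquad \M=8\pi\mby=-\int_\Sigma h.\]

For $c\ge0$, $b>0$, and a function $\tau$ on $\Sigma$, define
\[\Phi_c(b,\tau)=\sqrt{b^2(c+|\na\tau|^2)+(\Delta\tau)^2}-\Delta\tau\,\sinh^{-1}\frac{\Delta\tau}{b\sqrt{c+|\na\tau|^2}}\]
wherever $c+|\na\tau|^2>0$. Then
\begin{equation}\label{dPhi}
\pl_b\Phi_c=\sqrt{c+|\na\tau|^2+b^{-2}(\Delta\tau)^2}.
\end{equation}
For time-symmetric data, the definitions of \cite{WY} read as follows.

\begin{definition}
Suppose $\sigma+d\tau^2$ has positive Gauss curvature. Let $\widehat\Sigma$ be its isometric image in $\R^3$, with mean curvature $\widehat H$. The Wang-Yau energy is given by
\[8\pi E(\tau)=\int_{\widehat\Sigma}\widehat H-\int_\Sigma\Phi_1(H,\tau).\]
Such a function $\tau$ is admissible if it is the boundary value of a solution $\varphi$ of Jang's equation, which here is the minimal surface equation on $(\Omega,g)$, and
\begin{equation}\label{adm}
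H\sqrt{1+|D\varphi|^2}-\Big\langle\na\tau,\na\sinh^{-1}\frac{\varphi_\nu}{\sqrt{1+|\na\tau|^2}}\Big\rangle>0\quad\text{on }\Sigma.
\end{equation}
The Wang-Yau mass $\mwy$ is the infimum of $E$ over admissible functions.
\end{definition}

If $\Omega$ lies in a spacetime, one may also solve Jang's equation on other spacelike hypersurfaces bounded by $\Sigma$. This can only lower $\mwy$, so our theorems hold with either convention. By the implicit function theorem, small multiples of any smooth function are admissible. Hence $\mby$ is not a local minimum of $E$ on an unstable surface, and $\mwy<\mby$ there.

Let $F_0$ be the quadratic form \eqref{F} with $H$ replaced by $H_0$. We use the same letters $F$, $F_0$ for the associated bilinear forms. For $a\in\R^3$ we have
\begin{equation}\label{linear}
\Delta(a\cdot X)=-H_0\,a\cdot\nu_0,\qquad |\na(a\cdot X)|^2+(a\cdot\nu_0)^2=|a|^2.
\end{equation}
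We need the following identity from \cite[Proposition 3.1]{MTX} and \cite[\S 3]{CWW}.

\begin{lem}\label{lem_reilly}
Let $v$ be the harmonic extension of a function $\xi$ to the convex body $\Omega_0$ bounded by $X(\Sigma)$. Then
\[F_0(\xi)=\int_{\Omega_0}|D^2v|^2+\int_\Sigma\frac{(\Delta\xi+H_0v_{\nu_0})^2}{H_0}.\]
In particular, $F_0(a\cdot X,\cdot)=0$ for all $a\in\R^3$.
\end{lem}
\begin{proof}
The Reilly formula \cite{Reilly} gives
\[\int_{\Omega_0}|D^2v|^2=-\int_\Sigma\left[A_0(\na\xi,\na\xi)+2v_{\nu_0}\Delta\xi+H_0v_{\nu_0}^2\right],\]
and the identity follows by completing the square. Thus $F_0\ge0$ and $F_0(a\cdot X)=0$, which implies the last statement.
\end{proof}

\section{The Wang-Yau energy in a weak field}
From now on $\Omega\subset\R^3$ is a convex body with smooth boundary of positive Gauss curvature.

\begin{definition}
A weak field family on $\Omega$ is a family of scalar-flat metrics $g_s=g_E+\ep k_s$, defined for small $s\ge0$, where $\ep=s$ or $\ep=s^2$, and $k_s$ is smooth in $(s,x)$. We call $k=k_0$ its leading term.
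\end{definition}

We suppress the dependence on $s$. When a family of functions or maps is said to be $O(\ep^j)$, we mean that it is $\ep^j$ times a smooth family. For error terms in expansions only the uniform bound is used. Thus $X=x+O(\ep)$ and $h=O(\ep)$. Extend $X$ to an embedding $x+O(\ep)$ of $\Omega$. The pull-back of $g_E$ is a second weak field family, with boundary data $\sigma$ and $A_0$. We call it the \emph{reference family}.

\begin{lem}\label{lem_Phi}
Let $\tau=a\cdot X+O(\ep)$, $c\ge0$, and $\gamma=\sqrt{c+|a|^2}>0$. Then
\[\int_\Sigma\left[\Phi_c(H_0,\tau)-\Phi_c(H,\tau)\right]=\gamma\M+\frac{F(\tau)-F_0(\tau)-|a|^2\M}{2\gamma}+O(\ep^3).\]
\end{lem}
\begin{proof}
Put $q(b)=|\na\tau|^2+b^{-2}(\Delta\tau)^2-|a|^2$. By \eqref{linear}, $q(b)=O(\ep)$ for $b$ between $H$ and $H_0$. By \eqref{dPhi}, $\pl_b\Phi_c=\gamma+q/(2\gamma)+O(\ep^2)$ on this interval, whose length is $O(\ep)$. Moreover,
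\[\int_H^{H_0}q\,db=(H_0-H)(|\na\tau|^2-|a|^2)+\Big(\frac1H-\frac1{H_0}\Big)(\Delta\tau)^2.\]
The integral of the right side over $\Sigma$ is $F(\tau)-F_0(\tau)-|a|^2\M$.
\end{proof}

In a weak field, the second variation at $\tau=0$ also governs the energy of observers with a large boost.

\begin{prop}\label{prop_boost}
Let $\eta=a\cdot X+O(\ep)$ and $\gamma=\sqrt{1+|a|^2}$. There is a family $\tau=\eta+O(\ep^2)$, admissible for small $s$, such that
\[8\pi E(\tau)=\frac{\M}{\gamma}+\frac{F(\eta)+|a|^2\M}{2\gamma}+O(\ep^3).\]
\end{prop}
\begin{proof}
Write $\eta=a\cdot X+\gamma\zeta$ with $\zeta=O(\ep)$. Let $X+Y$ be the isometric embedding of $\sigma+d\zeta^2$ into $\R^3$, so that
\[Y=O(\ep^2),\qquad 2\,dX\cdot dY=d\zeta^2+O(\ep^4).\]
Then $\widetilde X=(\zeta,X+Y)$ is an isometric embedding of $\sigma$ into $\R^{3,1}$. Its time function with respect to the future unit vector $(\gamma,-a)$ is
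\[\tau=\gamma\zeta+a\cdot(X+Y)=\eta+O(\ep^2).\]

We first check admissibility. At $s=0$ we have $\tau=a\cdot x$, and $\widehat\Sigma$ is an affine image of $\Sigma$, so it has positive curvature. The function $\varphi=a\cdot x$ solves the minimal surface equation, and the left side of \eqref{adm} equals
\[\gamma\left(H-\frac{A(\na\tau,\na\tau)}{1+|\na\tau|^2}\right)>0.\]
The linearized equation at $\varphi$ is elliptic and has no zeroth order term. By the implicit function theorem, $\tau$ is admissible for small $s$.

Let $\widetilde H$ be the norm of the mean curvature vector $\Delta\widetilde X$. Let $\alpha=\langle de_3,e_4\rangle$, where $e_3=-\Delta\widetilde X/\widetilde H$ and $e_4$ is the future unit normal orthogonal to $e_3$. By \cite[Proposition 3.2]{WY},
\begin{equation}\label{shadow}
\int_{\widehat\Sigma}\widehat H=\int_\Sigma\left[\Phi_1(\widetilde H,\tau)-\alpha(\na\tau)\right].
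\end{equation}
Since $\widetilde H=H_0-\nu_0\cdot\Delta Y-(\Delta\zeta)^2/(2H_0)+O(\ep^3)$, an integration by parts gives
\[\int_\Sigma(\widetilde H-H_0)=\frac12\int_\Sigma\left[A_0(\na\zeta,\na\zeta)-\frac{(\Delta\zeta)^2}{H_0}\right]+O(\ep^3)=-\frac12F_0(\zeta)+O(\ep^3).\]
As $\widetilde H-H_0=O(\ep^2)$, it follows from \eqref{dPhi} and \eqref{linear} that
\begin{equation}\label{term1}
\int_\Sigma\left[\Phi_1(\widetilde H,\tau)-\Phi_1(H_0,\tau)\right]=-\frac\gamma2F_0(\zeta)+O(\ep^3).
\end{equation}
The first variation of $\alpha$ under a displacement in the time direction is computed in \cite[\S 3]{CWW}. It gives
\[\alpha=d\Big(\frac{\Delta\zeta}{H_0}\Big)+A_0(\na\zeta,\cdot)+O(\ep^3).\]
There is no quadratic term, because replacing $\zeta$ by $-\zeta$ reflects $\widetilde X$ in time and changes the sign of $\alpha$. Hence, by Lemma \ref{lem_reilly},
\begin{equation}\label{term2}
-\int_\Sigma\alpha(\na\tau)=F_0(\zeta,\tau)+O(\ep^3)=\gamma F_0(\zeta)+O(\ep^3).
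\end{equation}
The same lemma gives $F_0(\tau)=\gamma^2F_0(\zeta)+O(\ep^3)$. Combining \eqref{shadow}, \eqref{term1}, and \eqref{term2}, we obtain
\[\int_{\widehat\Sigma}\widehat H-\int_\Sigma\Phi_1(H_0,\tau)=\frac{F_0(\tau)}{2\gamma}+O(\ep^3).\]
Add Lemma \ref{lem_Phi} with $c=1$ and use $\gamma-|a|^2/\gamma=1/\gamma$. This proves the formula with $F(\tau)$ in place of $F(\eta)$. The two differ by $O(\ep^3)$, since $F(\eta,\cdot)=O(\ep)$ and $\tau-\eta=O(\ep^2)$.
\end{proof}

\begin{cor}\label{cor_ratio}
Let $\eta=e\cdot X+O(\ep)$ with $|e|=1$. Suppose that
\[\M=\M_2\ep^2+o(\ep^2),\qquad F(\eta)+\M=2\kappa\M_2\ep^2+o(\ep^2),\]
where $\M_2>0$ and $0\le\kappa<1/2$. Then $\Sigma$ is unstable for small $s>0$, and
\[\limsup_{s\to0}\frac{\mwy}{\mby}\le2\sqrt{\kappa(1-\kappa)}.\]
\end{cor}
\begin{proof}
We have $F(\eta)=(2\kappa-1)\M_2\ep^2+o(\ep^2)<0$. Proposition \ref{prop_boost}, applied to $\lambda\eta$, bounds the upper limit by $(1-\kappa)/\gamma+\kappa\gamma$, where $\gamma=\sqrt{1+\lambda^2}$. Take the infimum over $\gamma\ge1$.
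\end{proof}

We next write $F(\eta)+\M$ as a sum of squares. For a harmonic function $u$ on $(\Omega,g)$ with boundary value $\eta$, we have $D^2u(\nu,\nu)=-\Delta\eta-Hu_\nu$. Put
\[\N(u)=\int_\Omega|D^2u|^2+\int_\Sigma\frac{(\Delta\eta+Hu_\nu)^2}{H}.\]

\begin{prop}\label{prop_hess}
Let $u=e\cdot x+O(\ep)$ be $g_s$-harmonic, with $|e|=1$, and let $\eta=u|_\Sigma$. Then
\[F(\eta)+\M=\N(u)+O(\ep^3).\]
\end{prop}
\begin{proof}
Put $W=|Du|=1+O(\ep)$. For small $s$, the function $\eta$ has exactly two critical points, both nondegenerate. Hence the level sets $\{u=y\}$ with $\min\eta<y<\max\eta$ are all diffeomorphic. They are discs, since the middle one is close to a plane section of $\Omega$. Let $K_u$ be their Gauss curvature and $k_u$ the geodesic curvature of their boundaries. As $g_s$ is scalar-flat, the Bochner formula and the Gauss equation give Stern's identity \cite{Stern}
\[\Delta_gW=\frac{|D^2u|^2}{2W}-K_uW.\]
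Put $p=|\na\eta|$ and $z=u_\nu$. By the coarea formula and the Gauss-Bonnet theorem,
\begin{equation}\label{stern}
\int_\Omega\frac{|D^2u|^2}{2W}=2\pi\osc\eta+\int_\Sigma(W_\nu-k_up).
\end{equation}
Where $p>0$, take an orthonormal frame $e_1=\na\eta/p$, $e_2$ of $\Sigma$. The outward conormal of a level set is $(p\nu-ze_1)/W$. Therefore
\begin{align*}
Wk_up&=p^2A_{22}-z\,\na^2\eta(e_2,e_2),\\
WW_\nu&=p\,(e_1(z)-pA_{11})-z\,(\Delta\eta+Hz).
\end{align*}
Subtracting and using $\na^2\eta(e_1,e_1)=e_1(p)$, we find
\[W_\nu-k_up=-HW+\frac{p\,e_1(z)-z\,e_1(p)}{W}=-HW+\Big\langle\na\eta,\na\sinh^{-1}\frac zp\Big\rangle.\]
We integrate the last term by parts. The critical points do not contribute, because $p\sinh^{-1}(z/p)$ tends to zero there. Thus \eqref{stern} becomes
\[\int_\Omega\frac{|D^2u|^2}{2W}=2\pi\osc\eta-\int_\Sigma G(z),\qquad G(y)=H\sqrt{p^2+y^2}+\Delta\eta\,\sinh^{-1}\frac yp.\]
Let $z_0=-\Delta\eta/H$. Then $G(z_0)=\Phi_0(H,\eta)$ and $G'(y)=H(y-z_0)/\sqrt{p^2+y^2}$. Since $D^2u=O(\ep)$, we have $z-z_0=O(\ep)$, and $p^2+y^2=1+O(\ep)$ for $y$ between $z_0$ and $z$. Hence
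\[G(z)=\Phi_0(H,\eta)+\frac{(\Delta\eta+Hz)^2}{2H}+O(\ep^3)\]
uniformly, and so
\begin{equation}\label{null1}
2\pi\osc\eta-\int_\Sigma\Phi_0(H,\eta)=\frac12\N(u)+O(\ep^3).
\end{equation}
Now apply \eqref{null1} to the reference family and the harmonic extension of the same function $\eta$. By Lemma \ref{lem_reilly},
\begin{equation}\label{null2}
2\pi\osc\eta-\int_\Sigma\Phi_0(H_0,\eta)=\frac12F_0(\eta)+O(\ep^3).
\end{equation}
Subtract \eqref{null2} from \eqref{null1} and apply Lemma \ref{lem_Phi} with $c=0$ and $\gamma=1$.
\end{proof}

Propositions \ref{prop_boost} and \ref{prop_hess} together give \eqref{main}.

\section{The Brown-York mass in a weak field}
We compute $\M_2$ by differentiating the Brown-York mass along the family; compare \cite{CWWY}. Write
\[\Ric(g_s)=\ep S+o(\ep),\qquad A-A_0-h\sigma=\ep P+o(\ep),\qquad h=\ep\dot h+o(\ep).\]
Then $S$ is trace-free and divergence-free with respect to $g_E$, and $\dot h=-\tr P$. For a symmetric 2-tensor $\omega$ on $\Omega$ define, using the Euclidean metric,
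\[\ell(\omega)=\int_\Omega\langle S,\omega\rangle+\int_\Sigma\langle P,\omega|_{T\Sigma}\rangle.\]

\begin{lem}\label{lem_BY}
The tensor $P$ is the unique symmetric solution on $\Sigma\subset\R^3$ of
\begin{equation}\label{GC}
\dv P=S(\nu,\cdot)|_{T\Sigma},\qquad \langle A,P\rangle=-S(\nu,\nu).
\end{equation}
These equations are equivalent to $\ell(L_Zg_E)=0$ for all vector fields $Z$. Moreover,
\[\M=\M_2\ep^2+o(\ep^2),\qquad \M_2=\frac14\,\ell(k).\]
\end{lem}
\begin{proof}
The Codazzi and Gauss equations of the two embeddings of $\sigma$ give
\[\dv(A-A_0-h\sigma)=\Ric(\nu,\cdot)|_{T\Sigma},\qquad \det A-\det A_0=\Ric(\nu,\nu).\]
Their leading terms are \eqref{GC}. If $Z=Y+w\nu$ on $\Sigma$ with $Y$ tangential, then
\[\frac12\,\ell(L_Zg_E)=\int_\Sigma\left[S(\nu,Y)-(\dv P)(Y)+w\big(S(\nu,\nu)+\langle A,P\rangle\big)\right],\]
which proves the equivalence. The difference of two solutions is orthogonal to the tangential part of every $L_Zg_E$, so it vanishes by \S 2.

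For any family of metrics, the first variation of the Einstein-Hilbert action is
\[\frac{d}{ds}\left(\int_\Omega R_g+2\int_\Sigma H\right)=-\int_\Omega\Big\langle\Ric-\frac12R_g\,g,\pl_sg\Big\rangle+\int_\Sigma\langle H\sigma-A,\pl_s\sigma\rangle.\]
Apply this to $g_s$ and to the reference family, and subtract. We get
\[2\,\frac{d\M}{ds}=\int_\Omega\langle\Ric,\pl_sg\rangle+\int_\Sigma\langle A-A_0-h\sigma,\pl_s\sigma\rangle=\ep\frac{d\ep}{ds}\,\big(\ell(k)+o(1)\big).\]
Since $\M=0$ at $s=0$, the expansion follows.
\end{proof}

\section{Instability of small spheroids in vacuum}

\begin{theorem}\label{thm_small}
Let $p$ be a point of a scalar-flat 3-manifold with $\Ric(p)\ne0$. Take normal coordinates at $p$ in which $\Ric(p)$ is diagonal and its third entry has the largest absolute value. If $0<t\le 1/12$, then for all sufficiently small $r$ the spheroid $x_1^2+x_2^2+t^{-2}x_3^2=r^2$ is unstable and satisfies $\mwy<12\,t\,\mby$.
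\end{theorem}
\begin{proof}
The conclusions are scale invariant. Rescaling by $1/r$ gives a weak field family on $\Omega=\{x_1^2+x_2^2+t^{-2}x_3^2\le1\}$ with $\ep=r^2$ and $S=\Ric(p)=\diag(S_1,S_2,S_3)$. Since $\tr S=0$, our choice of coordinates implies $S_3^2\ge|S|^2/2$. The sectional curvature at $p$ of a plane with unit normal $n$ is $-S(n,n)$. The expansion of the metric in normal coordinates therefore gives
\begin{equation}\label{k_normal}
k(V,V)=\frac13S(x\times V,x\times V).
\end{equation}

We first compute $\M_2$. Let $L=\diag(1,1,t)$ and use the coordinates $y=L^{-1}x$ on the unit ball $B^3$. With $\tilde S=L^{-1}SL^{-1}$, we have
\[\ell(\omega)=t\int_{B^3}\langle\tilde S,L^*\omega\rangle+t\int_{S^2}\langle\tilde P,L^*\omega\rangle\]
for a symmetric tangential tensor $\tilde P$ on the unit sphere. The class of symmetrized derivatives of one-forms is invariant under linear maps. Hence, as in Lemma \ref{lem_BY}, $\tilde P$ is the unique solution of \eqref{GC} on the unit sphere with $\tilde S$ in place of $S$. (That part of the lemma does not use $\tr S=0$.) Let $\tilde S^\top$ be the tangential part of $\tilde S$ and $\sigma_0$ the round metric. On the sphere, $\dv\tilde S^\top=-3\tilde S(y,\cdot)$ and $d(\tilde S(y,y))=2\tilde S(y,\cdot)$, so the solution is
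\[\tilde P=-\tilde S^\top+\Big(\frac12\tr\tilde S-\tilde S(y,y)\Big)\sigma_0.\]
By \eqref{k_normal}, $L^*k=\frac{t^2}{3}\tilde k$, where $\tilde k=\tilde S(y\times\cdot,y\times\cdot)$. Let $I_1$, $I_2$ be the first two elementary symmetric functions of the eigenvalues of $\tilde S$. Then
\begin{align*}
\langle\tilde S,\tilde k\rangle&=2(\cof\tilde S)(y,y),\\
\langle\tilde P,\tilde k\rangle&=-2(\cof\tilde S)(y,y)+\Big(\frac{I_1}2-\tilde S(y,y)\Big)\big(I_1-\tilde S(y,y)\big).
\end{align*}
The averages of $(\cof\tilde S)(y,y)$, $\tilde S(y,y)$, and $\tilde S(y,y)^2$ over $S^2$ are $I_2/3$, $I_1/3$, and $(3I_1^2-4I_2)/15$. Thus
\[\ell(k)=\frac{4\pi t^3}{3}\left(\frac{2I_2}{15}+\frac{3I_1^2-14I_2}{15}\right)=\frac{4\pi t^3}{15}(I_1^2-4I_2).\]
Substituting $\tilde S=\diag(S_1,S_2,t^{-2}S_3)$, we obtain
\begin{equation}\label{M2_spheroid}
\M_2=\frac{\pi}{15}\left[\Big(\frac1t+2t\Big)S_3^2+t^3(S_1-S_2)^2\right]\ge\frac{\pi|S|^2}{30\,t}.
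\end{equation}

We now choose the harmonic function. By \eqref{k_normal}, the linearized Christoffel symbols $\Gamma^3_{ij}=\frac12(\pl_ik_{j3}+\pl_jk_{i3}-\pl_3k_{ij})$ are
\[\Gamma^3_{11}=-\tfrac23S_2x_3,\quad\Gamma^3_{22}=-\tfrac23S_1x_3,\quad\Gamma^3_{13}=\tfrac13S_2x_1,\quad\Gamma^3_{23}=\tfrac13S_1x_2,\quad\Gamma^3_{12}=\Gamma^3_{33}=0.\]
For $v=\frac16x_3(S_2x_1^2+S_1x_2^2+S_3x_3^2)$ we get
\[(\pl_i\pl_jv-\Gamma^3_{ij})=x_3\diag(S_2,S_1,S_3),\]
which is trace-free. So the harmonic function $u$ with boundary value $x_3+\ep v$ differs from $x_3+\ep v$ by $o(\ep)$ in $C^2(\Omega)$, and
\[D^2u=\ep\,x_3\diag(S_2,S_1,S_3)+o(\ep).\]
The Euclidean spheroid has area at most $4\pi$, and on it $H\ge2t$ and $|x_3|\le t$. Hence
\[\lim_{r\to0}\ep^{-2}\N(u)\le|S|^2\left(\int_\Omega x_3^2+\int_\Sigma\frac{x_3^2}{H}\right)\le|S|^2\left(\frac{4\pi t^3}{15}+2\pi t\right)\le\frac{34\pi}{15}|S|^2\,t.\]
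By Proposition \ref{prop_hess} and \eqref{M2_spheroid}, Corollary \ref{cor_ratio} applies with $\kappa\le34t^2<1/2$. The theorem follows since $2\sqrt{34}<12$.
\end{proof}

\begin{remark}
For $t=1$, \eqref{M2_spheroid} gives $\mby=\frac1{60}|\Ric(p)|^2r^5+o(r^5)$. This agrees with the expansion of Fan, Shi, and Tam \cite{FST} for geodesic spheres.
\end{remark}

\section{Instability with a prescribed boundary metric}

\begin{theorem}\label{thm_metric}
Let $\sigma$ be a metric of positive Gauss curvature on $S^2$ and let $\delta>0$. There is a smooth family $g_s$ of scalar-flat metrics on the 3-ball, all with boundary metric $\sigma$, such that $g_0$ is flat and, for small $s>0$, the boundary is unstable and satisfies $\mwy<\delta\,\mby$.
\end{theorem}
\begin{proof}
Realize $\sigma$ as the boundary of a convex body $\Omega\subset\R^3$, and let $f\in C^\infty(\Omega)$ be harmonic. We write $\|\cdot\|_j$ for the Sobolev norm of order $j$ on $\Sigma$. The constants $c,C>0$ below depend only on $\Omega$.

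By \S 2 there is a vector field $Z$ on $\Omega$, with $Z=Y+w\nu$ on $\Sigma$ and $Y$ tangential, such that
\begin{equation}\label{linWeyl}
L_Y\sigma+2wA=4f\sigma.
\end{equation}
Put $k=4fg_E-L_Zg_E$. The metric $g_E+sk$ induces $\sigma$ on $\Sigma$, and its scalar curvature is $O(s^2)$ because $f$ is harmonic. Let $\psi_s=1+O(s^2)$ solve its conformal Laplace equation with $\psi_s=1$ on $\Sigma$. Then
\begin{equation}\label{family}
g_s=\psi_s^4(g_E+sk)
\end{equation}
is a weak field family with $\ep=s$, boundary metric $\sigma$, and $S=-2D^2f$. By Lemma \ref{lem_BY},
\begin{equation}\label{M2_conf}
\M_2=\ell(fg_E)=\int_\Sigma f\tr P=-\int_\Sigma f\dot h.
\end{equation}

We first bound $\M_2$ from below. Since $P$ is determined by $S$, we may compute $\dot h$ from the family $(1+sf)^4g_E$. For that family $H$ has first variation $4f_\nu-2Hf$, and the Weyl embedding has velocity $Z$ up to an infinitesimal rigid motion. Hence
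\begin{equation}\label{hdot}
-\dot h=-\Delta w-|A|^2w+Y(H)-4f_\nu+2Hf.
\end{equation}
The operator that sends $Y$ to the class of $L_Y\sigma$ modulo multiples of $A$ acts between bundles of rank two. It is elliptic, because the symmetric product of two nonzero covectors is never a multiple of the definite form $A$. Using its generalized inverse to solve \eqref{linWeyl}, we obtain $Y$ and $w$ from $f|_\Sigma$ by pseudodifferential operators of orders $-1$ and $0$. Evaluate the principal symbol of \eqref{linWeyl} at a nonzero covector on a unit vector $V$ annihilated by that covector. This shows that $f\mapsto w$ has principal symbol $2/A(V,V)>0$. So $f\mapsto-\Delta w$ has order two and positive principal symbol. The other terms of \eqref{hdot} have order at most one. By G\aa rding's inequality,
\begin{equation}\label{garding}
\M_2\ge c\|f\|_1^2-C\|f\|_{1/2}^2.
\end{equation}

Next we choose the harmonic function. Fix a unit vector $e$, and let $\beta$ be the average of $4f_\nu\,e\cdot\nu$ over $\Sigma$. Define $v$ by
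\[\Delta_{g_E}v=-2\pl_ef\ \text{ in }\Omega,\qquad \Delta(v|_\Sigma)=\beta-4f_\nu\,e\cdot\nu,\qquad\int_\Sigma v=0.\]
We have $\|f\|_{H^1(\Omega)}+\|f_\nu\|_{-1/2}\le C\|f\|_{1/2}$. Elliptic estimates, first on $\Sigma$ and then on $\Omega$, give
\[|\beta|+\|v\|_{3/2}+\|v\|_{H^2(\Omega)}\le C\|f\|_{1/2}.\]
The $g_s$-Hessian of $e\cdot x+s(v-e\cdot Z)$ is $sB+O(s^2)$, where
\[B=D^2v-2(df\otimes e+e\otimes df)+2(\pl_ef)g_E.\]
Since $\tr B=0$, the $g_s$-harmonic function $u$ with the same boundary value also satisfies $D^2u=sB+O(s^2)$. On the boundary,
\[B(\nu,\nu)=-\Delta(v|_\Sigma)-Hv_\nu-4f_\nu\,e\cdot\nu=-\beta-Hv_\nu.\]
By the trace theorem,
\begin{equation}\label{Nbound}
\lim_{s\to0}s^{-2}\N(u)\le C\|f\|_{1/2}^2.
\end{equation}

Finally, let $f|_\Sigma$ be an eigenfunction of $-\Delta$ with a large eigenvalue, so that $\|f\|_1/\|f\|_{1/2}$ is as large as we wish. By \eqref{garding}, \eqref{Nbound}, and Proposition \ref{prop_hess}, Corollary \ref{cor_ratio} then applies with $\kappa<\min\{1/2,\delta^2/4\}$.
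\end{proof}

\begin{remark}
For a fixed $s$, both conclusions are strict inequalities for fixed test functions. They persist under a small conformal change that fixes the boundary metric and makes the scalar curvature positive.
\end{remark}

\section{Instability of large spheres in the Schwarzschild spacetime}
On the unit ball the best value of $\kappa$ can be found exactly. In this section $\|\cdot\|$ is the $L^2$ norm on the unit sphere, and a subscript on a function denotes its component in the spherical harmonics of that degree.

\begin{prop}\label{prop_round}
Consider a weak field family on the unit ball with $k=4fg_E-L_Zg_E$, where $Z$ is any vector field and $f$ is harmonic and not affine. Then $\M_2=2\sum_{l\ge2}l(l-1)\|f_l\|^2$. Put
\[\kappa=\frac{\sum_{l\ge2}\frac2{l+1}\,l(l-1)\|f_l\|^2}{\sum_{l\ge2}l(l-1)\|f_l\|^2}.\]
If $\kappa<1/2$, then $F$ has index three for small $s>0$, and $\limsup_{s\to0}\mwy/\mby\le2\sqrt{\kappa(1-\kappa)}$. If $\kappa>1/2$, then for each small $s>0$ there is $c>0$ such that $F(\eta)\ge c\int_\Sigma(\Delta\eta)^2$ for all $\eta$.
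\end{prop}
\begin{proof}
The second equation of \eqref{GC} gives $\dot h=S(\nu,\nu)=-2D^2f(\nu,\nu)$. Hence $\dot h_l=-2l(l-1)f_l$, and the value of $\M_2$ follows as in \eqref{M2_conf}.

Let $|e|=1$. By \eqref{linear} and Lemma \ref{lem_reilly}, for every function $\xi$,
\[F(e\cdot X+\ep\xi)=\M+\int_\Sigma\left[\frac{(\ep\Delta\xi+h\,e\cdot\nu_0)^2}{H}-2\ep h\langle\na(e\cdot X),\na\xi\rangle-\ep^2(A_0+h\sigma)(\na\xi,\na\xi)\right].\]
Writing $z=e\cdot x$ on the unit sphere, we deduce that
\begin{equation}\label{FJ}
\ep^{-2}F(e\cdot X+\ep\xi)=\M_2+J(\xi)+o(1)\big(1+\|\xi\|_{H^2}^2\big),
\end{equation}
uniformly in $e$ and $\xi$, where
\[J(\xi)=\frac12\|z\dot h\|^2+\int_{S^2}\Big[\frac12\,\xi\,\Delta(\Delta+2)\xi+\xi\,\Theta\Big],\qquad\Theta=\Delta(z\dot h)+2\dv(\dot h\na z).\]
We have $z\dot h_l=a_{l+1}+b_{l-1}$, where $a_j$ and $b_j$ are spherical harmonics of degree $j$. Note that $a_j=0$ for $j\le2$ and $b_0=0$. From $2\dv(\dot h_l\na z)=\Delta(z\dot h_l)+\dot h_l\Delta z-z\Delta\dot h_l$ we get
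\begin{equation}\label{ladder}
\dv(\dot h_l\na z)=-(l+2)a_{l+1}+(l-1)b_{l-1}.
\end{equation}
Thus $\Theta_j=-(j+1)(j+2)a_j-j(j-1)b_j$, which vanishes for $j\le1$. In degree $j$ the operator $\Delta(\Delta+2)$ has eigenvalue $(j-1)j(j+1)(j+2)$. So $J$ has a unique minimizer $\xi_e$ in the space $\mathcal V$ of functions with no components of degree at most one. It is smooth and extends linearly to all $e\in\R^3$. In its value the cross terms between $a_j$ and $b_j$ cancel:
\begin{align*}
J(\xi_e)&=\frac12\sum_{j\ge1}\|a_j+b_j\|^2-\frac12\sum_{j\ge2}\frac{\|\Theta_j\|^2}{(j-1)j(j+1)(j+2)}\\
&=\sum_{l\ge2}\frac{(2l-1)\|b_{l-1}\|^2-(2l+3)\|a_{l+1}\|^2}{l(l+1)}.
\end{align*}
Integration by parts gives $\int z\dot h_l\dv(\dot h_l\na z)=-\frac12\|\dot h_l\|^2-\frac12\|z\dot h_l\|^2$. Comparing with \eqref{ladder}, we see that the last numerator equals $-\|\dot h_l\|^2$. Therefore
\[2\M_2+J(\xi_e)=\sum_{l\ge2}4l(l-1)\Big(1-\frac{l-1}{l+1}\Big)\|f_l\|^2=2\kappa\M_2.\]

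Suppose $\kappa<1/2$. Corollary \ref{cor_ratio} applies to $\eta=e\cdot X+\ep\xi_e$, and $F$ is negative definite on the three-dimensional space spanned by these functions. On the other hand, $F$ annihilates constants and is coercive on $\mathcal V$ for small $s$, because this is true at $s=0$. So the index is three.

Suppose $\kappa>1/2$. Then $\M_2+J(\xi)\ge c(1+\|\xi\|_{H^2}^2)$ on $\mathcal V$ for some $c>0$. For small $s$, every function is the sum of a constant, a function $a\cdot X$, and an element of $\mathcal V$. The last assertion now follows from \eqref{FJ} and the coercivity on $\mathcal V$.
\end{proof}

\begin{theorem}\label{thm_schw}
Fix $d>1$, and let $\Sigma_r$ be a coordinate sphere of radius $r$ in the Schwarzschild slice whose center has coordinate distance $dr$ from the origin. If $d<d_*$, then $F$ has index three on $\Sigma_r$ for large $r$, and
\[\limsup_{r\to\infty}\frac{\mwy(\Sigma_r)}{\mby(\Sigma_r)}\le 2\sqrt{\kappa(d)(1-\kappa(d))}<1.\]
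If $d>d_*$, then $\mby(\Sigma_r)$ is a strict local minimum of $E$ for large $r$.
\end{theorem}
\begin{proof}
After translation and rescaling, the coordinate ball bounded by $\Sigma_r$ is the unit ball with the metric $(1+sf)^4g_E$, where $s=m/(2r)$, $f=|x-q|^{-1}$, and $|q|=d$. The expansion of $f$ in Legendre polynomials gives
\[\|f_l\|^2=\frac{4\pi}{2l+1}\,d^{-2l-2}.\]
So the number $\kappa$ in Proposition \ref{prop_round} is $\kappa(d)$ from \eqref{kappa_d}.

We verify the properties of $\kappa(d)$ stated in the introduction. Its derivative with respect to $\log d$ is the covariance of $2/(l+1)$ and $-2l$ for the normalized weights $\mu_l$. This is positive, as both are decreasing in $l$. As $d\to\infty$ the weight concentrates at $l=2$, so $\kappa(d)\to2/3$. As $d\to1$ each $\mu_l$ stays bounded while their sum diverges, so $\kappa(d)\to0$. Finally, with $y=d^{-2}$, the inequality $\kappa(d)<1/2$ is equivalent to the positivity of
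\[y^{-2}\sum_{l\ge2}\frac{l-3}{l+1}\mu_l=-\frac2{15}+\frac4{15}y^2+\frac{20}{33}y^3+\frac{90}{91}y^4+\cdots.\]
The omitted terms are positive, and the displayed ones have a positive sum at $y=4/9$. Hence $d_*>3/2$.

The case $d<d_*$ now follows from Proposition \ref{prop_round}. If $d>d_*$, the proposition gives $F(\eta)\ge c\int_\Sigma(\Delta\eta)^2$. By \cite[Theorem 2.1]{MTX}, this implies $E(\tau)>\mby$ for all nonconstant $\tau$ that are small in $C^{3,\alpha}$.
\end{proof}

\begin{remark}
The spheres $\Sigma_r$ do not enclose the horizon, and $\mby(\Sigma_r)$ is of order $m^2/r$. The positivity theorem of \cite{MT} for nearly round surfaces uses the convergence of $\mby$ to the ADM mass, and so it does not cover them.
\end{remark}

\begin{remark}
The simplest examples with an exactly round boundary are the metrics \eqref{family} on the unit ball, with $f$ a nonzero homogeneous harmonic polynomial of degree $l\ge2$. Here $H=2-2l(l-1)sf+O(s^2)$ and $\kappa=2/(l+1)$. For small $s>0$, the boundary is stable when $l=2$, and $F$ has index three for every $l\ge4$.
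\end{remark}

\end{document}
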